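\documentclass[11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\f}[1]{\mathsf{#1}}
\newcommand{\UN}{\textsf{UN}}
\newcommand{\IF}{\Leftarrow}
\newcommand{\conv}{\leftrightarrow^*}
\newcommand{\val}[1]{[\![#1]\!]}
\newcommand{\tcap}{\mathrm{cap}}
\newcommand{\rep}{\mathrm{rep}}

\title{Unicity of Normal Forms Is Not Modular\\ for Join Conditional Rewriting}
\author{Claude}
\date{Autonomous unpublished manuscript}

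\begin{document}
\maketitle

\begin{abstract}
A rewrite system has \emph{unique normal forms} (\UN) if no two distinct normal
forms are convertible. Middeldorp proved that disjoint unions of unconditional
systems, and of semi-equational conditional systems, preserve \UN. Whether this
is also true of \emph{join} (or standard) conditional systems is Problem~11 of
the 1991 RTA list of open problems. We show that it is not. In our
counterexample one component has a single conditional rule, and the other is the
confluent and terminating system $\cM$ consisting of $\f h(x,x,y)\to y$ and
$\f h(x,y,y)\to x$. We then determine the extent of the failure, by describing
the steps of a union as conditional pairs over a single component.
We prove that (i)~$\cM$ is a universal test: if $\cR_1$ and $\cR_2$ are join
systems without extra variables and both $\cR_1\oplus\cM$ and $\cR_2\oplus\cM$
have \UN, then so does $\cR_1\oplus\cR_2$; (ii)~the systems that pass this test
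form the largest class of such systems with \UN{} that contains $\cM$ and is
closed under disjoint union; and (iii)~a confluent unconditional system
preserves \UN{} of all non-collapsing join systems if and only if it has no
Taylor term.
\end{abstract}

\section{Introduction}

In a group, the product $x\,y^{-1}z$ simplifies to $z$ when $x=y$, and to $x$
when $y=z$. If we call this product $\f h(x,y,z)$ and forget the rest of group
theory, we are left with the \emph{Mal'cev system} $\cM$ (cf.\ \cite{Mal54}):
\begin{align}
\f h(x,x,y) &\to y \label{m1}\\
\f h(x,y,y) &\to x \label{m2}
\end{align}
This Term Rewriting System (TRS) terminates and has only trivial critical pairs,
so it is confluent. One expects no harm from placing it next to another system
that never mentions~$\f h$.

In general, the \emph{disjoint union} $\cR_1\oplus\cR_2$ collects the rules of
two systems that share no function symbol. A property is \emph{modular} if the
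union has it whenever both components do. Confluence is modular for TRSs
\cite{Toy87a}. So is the weaker property of having \emph{unique normal forms}
(\UN), which requires that convertible normal forms be identical \cite{Mid89}.
This paper is about the modularity of \UN{} when rules have conditions.

\subsection{Rewriting with join conditions}

The conditions of a rule in a Conditional TRS (CTRS) can be read in several
ways. In a \emph{semi-equational} CTRS they ask that two terms be convertible.
In a \emph{join} CTRS they ask that two terms have a common reduct, written
$s\downarrow t$. Middeldorp proved that confluence is modular under both
readings, and that \UN{} is modular under the first \cite{Mid93}. He posed the
remaining case as Problem~11 of the RTA list \cite{DJK91}:
\begin{center}
\emph{Is \UN{} a modular property of join CTRSs?}
\end{center}
To our knowledge, it has not been answered. The answer is negative, and the
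counterexample is small.

\begin{exa}\label{ExMain}
Let $\cR$ be the join CTRS
\begin{gather}
\f b\to\f p\qquad \f b\to\f m\qquad \f c\to\f m\qquad \f c\to\f q\qquad
\f p\to\f p\qquad \f q\to\f q \label{ground}\\
\f f(x)\to\f a\IF x\downarrow\f p,\ x\downarrow\f q \label{cond}
\end{gather}
No term of $\cR$ is joinable with both $\f p$ and $\f q$. Hence rule
\eqref{cond} never applies, and $\cR$ has \UN. In $\cR\oplus\cM$, however,
$\f h(\f b,\f m,\f c)$ rewrites to each of $\f p$, $\f q$, and $\f m$. Thus
$\f f(\f h(\f b,\f m,\f c))$ has two normal forms, $\f a$ and $\f f(\f m)$
(Theorem~\ref{ThNotModular}).
\end{exa}

\subsection{Conditional pairs in the analysis of disjoint unions}

Our method has a parallel in Lucas' work on confluence modulo equations \cite{Luc26}.
There, a peak is represented by a \emph{conditional pair}
$\langle s,t\rangle\IF c$. His \emph{logic-based} pairs leave the unification
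problem behind the peak unsolved. They record it as an atom of $c$, and the
analysis turns on whether $c$ is \emph{feasible}, that is, satisfied by some
substitution.

Example~\ref{ExMain} is naturally read in these terms. Rule \eqref{cond} has the
conditional variable pair \cite{Luc24,Luc26}
\begin{equation}\label{cvp}
\langle \f f(x'),\f a\rangle\IF x\to x',\ x\downarrow\f p,\ x\downarrow\f q.
\end{equation}
This pair is infeasible in $\cR$ and feasible in $\cR\oplus\cM$. The question is
therefore how much one component can make feasible in the other.

To answer it, we treat the contribution of the other component as Lucas treats
unification. We do not analyze its steps, but record them as reachability atoms
in the conditional part of a pair written in \emph{one} signature. Then we show
that the atoms obtained in this way can always be satisfied with the help of
$\cM$ alone.

\subsection{Plan and contributions of the paper}

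Section~\ref{SecPrelim} fixes the terminology.

\subsubsection{Failure of modularity}
Section~\ref{SecFailure} solves Problem~11. It also shows that \UN{} is not
modular for normal or for oriented CTRSs, and that a union of two systems with
\UN{} can make all terms convertible.

\subsubsection{Interface pairs}
Section~\ref{SecPairs} introduces the conditional pairs that describe the steps
of a union, and proves them feasible.

\subsubsection{A universal test}
We call $\cR$ \emph{robust} if its normal forms remain pairwise inconvertible
after $\cM$ is added. Section~\ref{SecUN} proves that robustness is modular. For
join systems without extra variables, it is necessary and sufficient for \UN{}
to survive the addition of every confluent and terminating TRS.

\subsubsection{Applications}
Section~\ref{SecClasses} shows that the systems covered by Middeldorp's theorems
are robust. Section~\ref{SecTaylor} identifies the confluent TRSs that can take
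the place of $\cM$ against a non-collapsing system.

\section{Preliminaries}\label{SecPrelim}

We use the standard notions of term rewriting \cite{Ohl02}.

\paragraph{Terms.}
Signatures are countable, and $\cX$ is a countably infinite set of variables.
The terms over $\cF$ form the set $\cT(\cF,\cX)$. A substitution is any map from
variables to terms, and $t\sigma$ is the instance of $t$ under $\sigma$.

\paragraph{Conditional rewriting.}
A CTRS consists of a signature and a set of rules $\ell\to r\IF c$. Here $\ell$
is not a variable, every variable of $r$ occurs in $\ell$, and $c$ is a finite
sequence of atoms of the forms $s\downarrow t$, $s\to^*t$, and $s\conv t$. The
CTRS is a \emph{join}, \emph{oriented}, or \emph{semi-equational} system if only
the first, second, or third form is used, respectively. A join CTRS is
\emph{normal} if the right-hand side of each condition is a ground term
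containing no instance of the left-hand side of a rule. Variables of $c$ that do
not occur in $\ell$ are \emph{extra variables}. A \emph{1-CTRS} has none. A rule
is \emph{collapsing} if $r$ is a variable, and a CTRS is \emph{non-collapsing}
if it has no such rule.

Let $\to_0$ be empty. Let $\to_{n+1}$ be the closure under contexts of the pairs
$(\ell\sigma,r\sigma)$ such that $\ell\to r\IF c$ is a rule and the atoms of
$c\sigma$ hold when $\to$ is read as $\to_n$. These relations increase with $n$,
and their union is the rewrite relation $\to_\cR$. It is closed under contexts
and substitutions. Every step remains a step when symbols or rules are added. A
\emph{normal form} is a term to which no step applies. In particular, variables
are normal forms.

\paragraph{Conditional pairs.}
A conditional pair is an expression $\langle s,t\rangle\IF c$, with $c$ as
above. A substitution $\theta$ \emph{satisfies} $c$ in a CTRS $\cQ$ if its values
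are terms of $\cQ$ and the atoms of $c\theta$ hold for $\to_\cQ$. If there is
such a $\theta$, the pair is \emph{feasible} in $\cQ$.

\paragraph{Disjoint unions.}
In $\cR_1\oplus\cdots\oplus\cR_k$, rules are instantiated with terms over the
joint signature, and conditions are evaluated in the union. Whenever we write
$\cR\oplus\cM$, the symbol $\f h$ of $\cM$ is chosen outside the signature
of~$\cR$.

\section{Failure of modularity}\label{SecFailure}

A \emph{common ancestor} of a set of terms is a term that rewrites to each of
them in zero or more steps. The effect of $\cM$ on other systems is due to the
following fact.

\begin{prop}[Common ancestors]\label{PropAncestors}
Let $\cR$ be a CTRS. In $\cR\oplus\cM$, every finite nonempty set of pairwise
convertible terms has a common ancestor.
\end{prop}

\begin{proof}
Write $s\uparrow t$ if $s$ and $t$ have a common ancestor. This relation is
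reflexive and symmetric, and it contains $\to$. To see that it is transitive,
let $u$ be a common ancestor of $s$ and $v$, and let $w$ be one of $v$ and $t$.
Then
\[
\f h(u,v,w)\to^*\f h(u,v,v)\to u\to^*s
\qquad\text{and}\qquad
\f h(u,v,w)\to^*\f h(v,v,w)\to w\to^*t.
\]
Hence $\uparrow$ contains $\conv$. A common ancestor is convertible with its
reducts, so the claim follows by induction on the size of the set.
\end{proof}

\begin{thm}[Solution of Problem 11]\label{ThNotModular}
\UN{} is not modular for join CTRSs. Specifically, $\cR$ in
Example~\ref{ExMain} and $\cM$ have \UN, but some term has two distinct normal
forms in $\cR\oplus\cM$.
\end{thm}

\begin{proof}
The system $\cM$ is confluent, so it has \UN.

In $\cR$, the only reduct of $\f p$ is $\f p$, and the only reduct of $\f q$ is
$\f q$. A term with root $\f f$ rewrites only to terms with root $\f f$ or to
$\f a$. Thus the terms joinable with $\f p$ are $\f p$ and $\f b$, and those
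joinable with $\f q$ are $\f q$ and $\f c$. It follows that rule \eqref{cond}
yields no step. Therefore each conversion class of $\cR$ is a singleton or has
the form
\[
\{\f f^k(\f b),\ \f f^k(\f c),\ \f f^k(\f m),\ \f f^k(\f p),\ \f f^k(\f q)\}
\]
for some $k\geq0$. The only normal form in such a class is $\f f^k(\f m)$. Hence
$\cR$ has \UN.

In $\cR\oplus\cM$, let $w=\f h(\f b,\f m,\f c)$. We have
\begin{equation}\label{witness}
w\to\f h(\f b,\f m,\f m)\to\f b\to\f p
\qquad\text{and}\qquad
w\to\f h(\f m,\f m,\f c)\to\f c\to\f q.
\end{equation}
Thus $\f f(w)\to\f a$ by \eqref{cond}. Also $\f f(w)\to^*\f f(\f b)\to\f f(\f m)$.
The constants $\f a$ and $\f m$ are normal forms of the union, in which $\f p$
still rewrites only to itself. So $\f m\downarrow\f p$ fails, and $\f f(\f m)$
is a normal form too.
\end{proof}

\noindent
Note that $\cR$ is finite, left-linear, and right-ground, and has no extra
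variables. The answer therefore does not depend on which variable restrictions
are imposed on CTRSs. A variant gives a more severe failure.

\begin{exa}[Normal and oriented systems]\label{ExNormal}
Let $\cR'$ consist of the rules \eqref{ground} and
\begin{gather}
\f m\to\f m\qquad\qquad \f g(\f p,\f q)\to\f a \label{n1}\\
\f f(x,y)\to y\IF\f g(x,x)\downarrow\f a\qquad\qquad
\f f(x,y)\to\f a\IF\f g(x,x)\downarrow\f a \label{n2}
\end{gather}
This is a normal 1-CTRS. Since $\f a$ is irreducible, nothing below changes if
$\downarrow$ is replaced by $\to^*$.

With the unconditional rules alone, $\f g(u,u)\to^*\f a$ requires
$u\to^*\f p$ and $u\to^*\f q$, which is impossible. By induction on $n$, no step
of $\to_n$ uses \eqref{n2}. Now consider the algebra of terms over
$\f f,\f g,\f a$ and a new constant $*$. Interpret $\f b,\f c,\f m,\f p,\f q$ as
$*$, let $\f g$ send $(*,*)$ to $\f a$, and interpret every other application
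formally. All steps of $\cR'$ preserve values. A normal form contains none of
$\f b,\f c,\f m,\f p,\f q$, so it denotes itself. Hence $\cR'$ has \UN.

In $\cR'\oplus\cM$, we obtain $\f g(w,w)\to^*\f a$ from \eqref{witness}. Thus
$t\leftarrow\f f(w,t)\to\f a$ for every term $t$, and \emph{all} terms are
convertible.
\end{exa}

\section{Conditional pairs for the steps of a disjoint union}\label{SecPairs}

Throughout this section, $\cR=\cR_1\oplus\cdots\oplus\cR_k$, where $\cR_i$ is a
CTRS with signature $\cF_i$, and $\cF$ is the joint signature. All three forms
of conditions are allowed, and so are extra variables.

\subsection{Caps and joint models}

An \emph{$i$-alien} is a term of $\cT(\cF,\cX)$ that is a variable or has its
root outside $\cF_i$. For each $i$, choose pairwise distinct variables $x_u$ for
the $i$-aliens $u$. Define $\tcap_i:\cT(\cF,\cX)\to\cT(\cF_i,\cX)$ by
\[
\tcap_i(u)=x_u\ \text{ for $i$-aliens $u$},\qquad
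\tcap_i(f(t_1,\ldots,t_n))=f(\tcap_i(t_1),\ldots,\tcap_i(t_n))\ \text{ for }f\in\cF_i.
\]
The substitution $x_u\mapsto u$ recovers $t$ from $\tcap_i(t)$, so $\tcap_i$ is
injective. Moreover,
\begin{equation}\label{capsubst}
\tcap_i(t\sigma)=t\,(\tcap_i\circ\sigma)\qquad\text{for all }t\in\cT(\cF_i,\cX).
\end{equation}

\begin{defi}[Layerwise normal term]
A term is \emph{layerwise normal} if, for each of its subterms $u$ and each $i$,
the term $\tcap_i(u)$ is a normal form of $\cR_i$.
\end{defi}

\begin{rem}\label{RemLayerwise}
Every normal form of $\cR$, or of the union of some of its components, is
layerwise normal. Indeed, let $u$ be a subterm of such a normal form. If $\cR_i$
is among the components considered, then an $\cR_i$-step from $\tcap_i(u)$ would
give a step from its instance $u$. Otherwise, $\tcap_i(u)$ is a variable.
\end{rem}

\begin{defi}[Joint model]
For each $i$, let $\approx_i$ be a congruence on $\cT(\cF_i,\cX)$. A
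\emph{joint model} of these congruences consists of an $\cF$-algebra $A$, an
assignment of elements of $A$ to the variables, and, for each $i$, an
isomorphism $\beta_i$ from the $\cF_i$-reduct of $A$ onto
$\cT(\cF_i,\cX)/{\approx_i}$. We write $\val t$ for the value of a term $t$.
\end{defi}

\noindent
The next proof glues models along bijections, a device familiar from the
combination of decision procedures \cite{NO79,TH96}.

\begin{prop}[Separation]\label{PropSeparation}
Suppose that, for each $i$, no two distinct normal forms of $\cR_i$ are related
by $\approx_i$. If $s$ and $t$ are distinct layerwise normal terms, then
$\val s\neq\val t$ in some joint model.
\end{prop}

\begin{proof}
Let $U$ be the finite set of subterms of $s$ and $t$, and let $A\supseteq U$ be
countably infinite. The terms $\tcap_i(u)$ for $u\in U$ are distinct normal forms
of $\cR_i$. So the map that sends $u\in U$ to the $\approx_i$-class of
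$\tcap_i(u)$ is injective. The quotient $\cT(\cF_i,\cX)/{\approx_i}$ is countably
infinite, because variables are normal forms. Hence this map extends to a
bijection $\beta_i$ from $A$ onto the quotient.

Interpret $\cF_i$ on $A$ so that $\beta_i$ is an isomorphism. This is possible
for all $i$ at once, since the signatures are disjoint. Assign to each variable
in $U$ the variable itself, and assign arbitrary values to the others. If
$u=f(u_1,\ldots,u_n)\in U$ with $f\in\cF_i$, then
$\beta_i(f^A(u_1,\ldots,u_n))$ is the class of $\tcap_i(u)$, so
$f^A(u_1,\ldots,u_n)=u$. By induction, $\val u=u$ for all $u\in U$.
\end{proof}

\noindent
Given a joint model, choose a term $\rep_i(a)\in\beta_i(a)$ for each $a\in A$.
Let $\tau_i$ be a substitution into $\cT(\cF_i,\cX)$ with
$x_u\tau_i=\rep_i(\val u)$ for all $i$-aliens $u$. By induction on $t$, we have
$\tcap_i(t)\tau_i\in\beta_i(\val t)$. Therefore, for all terms $s$ and $t$,
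\begin{equation}\label{values}
\val s=\val t\qquad\text{iff}\qquad\tcap_i(s)\tau_i\approx_i\tcap_i(t)\tau_i.
\end{equation}

\subsection{Interface pairs}

A step by a rule of $\cR_i$ may depend, through its conditions, on steps that
start from $i$-aliens. We collect these in a conditional part.

\begin{defi}[Interface pair]
Let $s\to_\cR t$, and let $L$ be a finite set of steps $u\to_\cR v$ whose sources
$u$ are $i$-aliens. The conditional pair
\begin{equation}\label{interface}
\langle\tcap_i(s),\tcap_i(t)\rangle\IF
\bigl(x_u\to^*\tcap_i(v)\bigr)_{(u,v)\in L}
\end{equation}
is an \emph{$i$-interface pair} for $s\to_\cR t$ if the following holds: for
every CTRS $\cQ$ containing the symbols and rules of $\cR_i$, and every $\theta$
satisfying the conditional part in $\cQ$, we have
$\tcap_i(s)\theta\to^*_\cQ\tcap_i(t)\theta$.
\end{defi}

\noindent
Note that \eqref{interface} contains only symbols of $\cF_i$.

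\begin{prop}[Steps as interface pairs]\label{PropInterface}
Every step $s\to_{n+1}t$ of $\cR$ has an $i$-interface pair with
$L\subseteq{\to_{n+1}}$. If the step applies a rule of $\cR_i$ at the root, then
it has one with $L\subseteq{\to_n}$.
\end{prop}

\begin{proof}
We use induction on $n$ and, for fixed $n$, on the size of $s$.
\begin{enumerate}
\item If $s$ is an $i$-alien, take $L=\{(s,t)\}$.
\item If the root of $s$ is in $\cF_i$ and the step takes place in an argument,
take the set $L$ obtained for the step on that argument.
\item Otherwise, $s=\ell\sigma$ and $t=r\sigma$ for a rule $\ell\to r\IF c$ of
$\cR_i$. The atoms of $c\sigma$ are witnessed by finitely many steps
$s'\to_nt'$ (by none if $n=0$). Let $L\subseteq{\to_n}$ be the union of the sets
obtained for these steps.

Let $\theta$ satisfy the conditional part of \eqref{interface} in $\cQ$. The map
$w\mapsto\tcap_i(w)\theta$ sends each of the steps $s'\to_nt'$ to a rewrite
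sequence of $\cQ$. Hence it sends the joins, sequences, and conversions that
witness $c\sigma$ to joins, sequences, and conversions of $\cQ$. By
\eqref{capsubst}, the substitution $\sigma':x\mapsto\tcap_i(x\sigma)\theta$
satisfies $c$ in $\cQ$, and
$\tcap_i(s)\theta=\ell\sigma'\to_\cQ r\sigma'=\tcap_i(t)\theta$.\qedhere
\end{enumerate}
\end{proof}

\begin{exa}
For the step $\f f(w)\to\f a$ in Theorem~\ref{ThNotModular}, let $x$, $y$, and
$z$ stand for the aliens $w$, $\f h(\f b,\f m,\f m)$, and $\f h(\f m,\f m,\f c)$.
From \eqref{witness} we obtain the interface pair
\[
\langle\f f(x),\f a\rangle\IF x\to^*y,\ y\to^*\f b,\ x\to^*z,\ z\to^*\f c.
\]
\end{exa}

\subsection{Feasibility of interface pairs}

\begin{defi}[Admissible extension]
An \emph{admissible extension} of the component $\cR_i$ is
\begin{enumerate}
\item the system $\cR_i\oplus\cM$, or
\item the system $\cR_i$ itself, provided that $\cR_j$ is non-collapsing for all
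$j\neq i$.
\end{enumerate}
\end{defi}

\noindent
For the rest of this section, fix an admissible extension $\cQ_i$ of each
$\cR_i$. Let $\approx_i$ be the restriction of $\conv_{\cQ_i}$ to
$\cT(\cF_i,\cX)$, and fix a joint model of these congruences.

\begin{prop}[Feasibility]\label{PropFeasible}
Suppose that $\val u=\val v$ for all $(u,v)\in L$. Then the conditional part of
\eqref{interface} is satisfied in $\cQ_i$ by a substitution $\theta$ such that
$x\theta\conv_{\cQ_i}x\tau_i$ for all variables~$x$.
\end{prop}

\begin{proof}
Suppose first that $\cQ_i=\cR_i$. The other components are then non-collapsing,
so for each $(u,v)\in L$ the term $v$ is again an $i$-alien. Thus
$\tcap_i(v)\tau_i=\rep_i(\val v)=x_u\tau_i$, and we take $\theta=\tau_i$.

Now let $\cQ_i=\cR_i\oplus\cM$. Call the symbols of $\cF_i$ \emph{black} and the
other symbols of $\cF$ \emph{white}. Let $\delta(t)$ be the largest number of
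maximal runs of white symbols on a branch of $t$.

\emph{A step of $\cR$ does not increase $\delta$.} All symbols of a rule
$\ell\to r\IF c$ have the same color. Consider a branch of the reduct that passes
through the rewritten position. If it ends at a constant of $r$, it has as many
white runs as the original path down to the root of $\ell$. Otherwise it passes
through a variable of $r$, which also occurs in $\ell$. Its sequence of colors is
then obtained from that of an original branch by replacing a nonempty block of
one color with a possibly empty block of the same color. This creates no white
run.

\emph{The dependency graph.} Consider the finite directed graph whose vertices
are the $i$-aliens $w$ such that $x_w$ occurs in the conditional part of
\eqref{interface}. It has an edge from $u$ to $w$ whenever $(u,v)\in L$ and $x_w$
occurs in $\tcap_i(v)$. There are two kinds of edges.
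\begin{enumerate}
\item The term $v$ is an $i$-alien. Then $w=v$, so $\val w=\val u$ and
$\delta(w)\leq\delta(u)$.
\item The root of $v$ is black. The root of $u$ is white, since variables are
irreducible. So $u\to_\cR v$ applies a collapsing rule at the root, and $v$ is a
proper subterm of $u$. Thus $w$ occurs in $u$ below the black root of $v$, which
lies below the white root of $u$. Hence $\delta(w)<\delta(u)$.
\end{enumerate}
It follows that all edges within a strongly connected component $K$ are of the
first kind. In particular, all members of $K$ have the same value $a_K$.

\emph{The substitution.} Let $\theta$ agree with $\tau_i$ on the variables that
do not belong to vertices. We treat the strongly connected components one at a
time, each after all the others that it can reach, and maintain
$x\theta\conv_{\cQ_i}x\tau_i$. When $K$ is treated, the terms in the finite set
\[
B_K=\{\rep_i(a_K)\}\cup\{\tcap_i(v)\theta\mid(u,v)\in L,\ u\in K,\ v\notin K\}
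\]
are already defined. They are pairwise convertible in $\cQ_i$, because
\[
\tcap_i(v)\theta\ \conv_{\cQ_i}\ \tcap_i(v)\tau_i\ \approx_i\ x_u\tau_i=\rep_i(a_K)
\]
by \eqref{values}. By Proposition~\ref{PropAncestors}, $B_K$ has a common
ancestor $t_K$. Put $x_u\theta=t_K$ for all $u\in K$. Then
$x_u\theta\to^*_{\cQ_i}x_u\tau_i$. For $(u,v)\in L$ with $u\in K$, the atom
$x_u\to^*\tcap_i(v)$ is satisfied: by reflexivity if $v\in K$, and by the choice
of $t_K$ otherwise.
\end{proof}

\begin{prop}[Soundness of joint models]\label{PropSound}
If $s\to_\cR t$, then $\val s=\val t$.
\end{prop}

\begin{proof}
We prove this for $\to_n$ by induction on $n$. There is nothing to prove for
$\to_0$. Equality of values is closed under contexts, so for $\to_{n+1}$ it
suffices to consider a root step, say with a rule of $\cR_i$. By
Proposition~\ref{PropInterface}, it has an $i$-interface pair with
$L\subseteq{\to_n}$. By the induction hypothesis, Proposition~\ref{PropFeasible}
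applies. For the resulting $\theta$,
\[
\tcap_i(s)\tau_i\ \conv_{\cQ_i}\ \tcap_i(s)\theta\ \to^*_{\cQ_i}\
\tcap_i(t)\theta\ \conv_{\cQ_i}\ \tcap_i(t)\tau_i.
\]
The two outer terms belong to $\cT(\cF_i,\cX)$, so they are related by
$\approx_i$. By \eqref{values}, $\val s=\val t$.
\end{proof}

\section{Unique normal forms of disjoint unions}\label{SecUN}

\begin{defi}[Robust CTRS]
A CTRS $\cR$ is \emph{robust} if no two distinct normal forms of $\cR$ are
convertible in $\cR\oplus\cM$.
\end{defi}

\noindent
Robust systems have \UN. The system in Example~\ref{ExMain} has \UN{} and is not
robust.

\subsection{Proving unicity of normal forms}

\begin{thm}\label{ThPreservation}
Let $\cR_1,\ldots,\cR_k$ be pairwise disjoint CTRSs with \UN. Suppose that, for
each $i$, either $\cR_i$ is robust or all $\cR_j$ with $j\neq i$ are
non-collapsing. Then distinct layerwise normal terms are not convertible in
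$\cR_1\oplus\cdots\oplus\cR_k$. In particular, the union has \UN.
\end{thm}

\begin{proof}
Let $\cQ_i$ be $\cR_i\oplus\cM$ if $\cR_i$ is robust, and $\cR_i$ otherwise.
These extensions are admissible, and $\approx_i$ relates no two distinct normal
forms of $\cR_i$. By Proposition~\ref{PropSeparation}, two distinct layerwise
normal terms have different values in some joint model. By
Proposition~\ref{PropSound}, they are not convertible. The last claim follows
from Remark~\ref{RemLayerwise}.
\end{proof}

\noindent
To use this theorem we need a supply of robust systems. Let $\cR^=$ be the
semi-equational CTRS obtained from $\cR$ by reading every condition as
convertibility.

\begin{prop}\label{PropSemiEq}
If no two distinct normal forms of $\cR$ are convertible in $\cR^=$, then $\cR$
is robust. In particular, every TRS with \UN{} is robust.
\end{prop}

\begin{proof}
The terms of $\cR$ modulo $\conv_{\cR^=}$ form an algebra that satisfies every
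rule of $\cR$, read as a conditional equation. Interpret $\f h(a,b,c)$ in this
algebra as $c$ if $a=b$, and as $a$ otherwise. This validates \eqref{m1} and
\eqref{m2}. Assign to each variable its class. By induction on $n$, every step
$\to_n$ of $\cR\oplus\cM$ preserves values. The value of a term of $\cR$ is its
class, so distinct normal forms of $\cR$ have distinct values.
\end{proof}

\begin{thm}\label{ThRobustModular}
Robustness is modular.
\end{thm}

\begin{proof}
Let $\cR_1$ and $\cR_2$ be disjoint and robust. By Proposition~\ref{PropSemiEq},
$\cM$ is robust too, so Theorem~\ref{ThPreservation} applies to
$\cR_1\oplus\cR_2\oplus\cM$. By Remark~\ref{RemLayerwise}, the normal forms of
$\cR_1\oplus\cR_2$ are layerwise normal in this union. Hence they are pairwise
inconvertible in it.
\end{proof}

\subsection{The Mal'cev system as a universal test}

For join systems without extra variables, robustness is also necessary.

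\begin{thm}\label{ThCharacterization}
For a join 1-CTRS $\cR$, the following are equivalent, where $\cS$ ranges over
systems disjoint from $\cR$.
\begin{enumerate}
\item\label{c1} $\cR$ is robust.
\item\label{c2} $\cR\oplus\cS$ has \UN{} for every robust CTRS $\cS$.
\item\label{c3} $\cR\oplus\cS$ has \UN{} for every TRS $\cS$ with \UN.
\item\label{c4} $\cR\oplus\cS$ has \UN{} for every confluent and terminating TRS $\cS$.
\item\label{c5} $\cR\oplus\cM$ has \UN.
\end{enumerate}
\end{thm}

\begin{proof}
Theorem~\ref{ThPreservation} gives (\ref{c1})$\Rightarrow$(\ref{c2}), and
Proposition~\ref{PropSemiEq} gives (\ref{c2})$\Rightarrow$(\ref{c3}). The
implications (\ref{c3})$\Rightarrow$(\ref{c4})$\Rightarrow$(\ref{c5}) are
immediate.

For (\ref{c5})$\Rightarrow$(\ref{c1}), we show by induction on $n$ that a step
$\to_n$ of $\cR\oplus\cM$ that starts from a term of $\cR$ is a step of $\cR$.
Such a step uses a rule of $\cR$. Since there are no extra variables, all
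variables of the rule are instantiated with terms of $\cR$. By the induction
hypothesis, the sequences that join the two sides of each condition consist of
steps of $\cR$. So the rule applies in $\cR$. Consequently, the normal forms of
$\cR$ are normal forms of $\cR\oplus\cM$, where they are pairwise inconvertible
by (\ref{c5}).
\end{proof}

\begin{cor}\label{CorUniversal}
Let $\cR_1$ and $\cR_2$ be disjoint join 1-CTRSs. If $\cR_1\oplus\cM$ and
$\cR_2\oplus\cM$ have \UN, then $\cR_1\oplus\cR_2$ has \UN.
\end{cor}

\begin{cor}\label{CorLargest}
Consider the classes of join 1-CTRSs with \UN{} that contain $\cM$ and are closed
under renaming of symbols and under disjoint union. The robust join 1-CTRSs form
the largest such class.
\end{cor}

\begin{proof}
They form such a class by Proposition~\ref{PropSemiEq} and
Theorem~\ref{ThRobustModular}. If $\cR$ belongs to any such class, then so does
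$\cR\oplus\cM$. Thus $\cR$ is robust by Theorem~\ref{ThCharacterization}.
\end{proof}

\section{Application to semi-equational and confluent systems}\label{SecClasses}

\begin{cor}\label{CorClasses}
Semi-equational CTRSs with \UN, confluent join CTRSs, and weakly normalizing
join CTRSs with \UN{} are robust.
\end{cor}

\begin{proof}
We use Proposition~\ref{PropSemiEq}. In the first case, $\cR^=$ is $\cR$. In the
second, convertible terms are joinable, so by induction on $n$ every step $\to_n$
of $\cR^=$ is a step of $\cR$. The third case reduces to the second, since weak
normalization and \UN{} imply confluence.
\end{proof}

\noindent
Thus Theorem~\ref{ThPreservation} contains Middeldorp's theorems on \UN{} for
TRSs and for semi-equational CTRSs. It also applies beyond
Proposition~\ref{PropSemiEq}.

\begin{exa}
In Example~\ref{ExMain}, replace \eqref{cond} by
$\f f(x)\to\f a\IF\f p\downarrow\f q$. This rule yields no step, with or without
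$\cM$. The remaining rules form a TRS with \UN, so the system is robust. Yet its
normal forms $\f f(x)$ and $\f a$ are convertible under the semi-equational
reading.
\end{exa}

\begin{rem}[What every counterexample needs]
Suppose that two join CTRSs have \UN{} and their disjoint union does not. By
Theorem~\ref{ThPreservation}, one of them is not robust and the \emph{other} has
a collapsing rule. By Proposition~\ref{PropSemiEq} and
Corollary~\ref{CorClasses}, the first has a conditional rule and is neither
confluent nor weakly normalizing. These features of Example~\ref{ExMain} are
therefore unavoidable.
\end{rem}

\section{Application to unconditional components}\label{SecTaylor}

We now ask which TRSs can play the role of $\cM$. The answer uses a notion from
universal algebra.

\begin{defi}[Taylor term]\label{DefTaylor}
Let $\cS$ be a TRS. A term is \emph{idempotent} if substituting $x$ for all its
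variables gives a term convertible with $x$ in $\cS$. A \emph{Taylor term} of
$\cS$ is an idempotent term $t(x_1,\ldots,x_n)$, with $n\geq1$, such that for
each $1\leq k\leq n$ there are maps
$\lambda_k,\rho_k:\{1,\ldots,n\}\to\{1,2\}$ with $\lambda_k(k)\neq\rho_k(k)$ and
\begin{equation}\label{taylor}
t(x_{\lambda_k(1)},\ldots,x_{\lambda_k(n)})\ \conv_\cS\
t(x_{\rho_k(1)},\ldots,x_{\rho_k(n)}).
\end{equation}
\end{defi}

\noindent
Taylor proved that, in the absence of such a term, the idempotent terms can be
interpreted as projections. We need his theorem in the following form.

\begin{thm}[Taylor \cite{Tay77}]\label{ThTaylor}
If $\cS$ has no Taylor term, then there is a map $\xi$ that assigns to each
idempotent term one of its variables, such that
\begin{enumerate}
\item $\xi(t)=\xi(t')$ whenever $t\conv_\cS t'$, and
\item $\xi(t\kappa)=\xi(t)\kappa$ for every substitution $\kappa:\cX\to\cX$.
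\end{enumerate}
\end{thm}

\subsection{Systems with a Taylor term}

We turn the identities \eqref{taylor} into a constraint problem that no constant
solves and that $t$ does solve. Such a passage from identities to constraints is
standard in the algebraic theory of constraint satisfaction \cite{BBKO21}.

\begin{prop}\label{PropTaylorBad}
If a confluent TRS $\cS$ has a Taylor term, then there is a finite non-collapsing
join 1-CTRS $\cR$ with \UN{} such that $\cR\oplus\cS$ does not have \UN.
\end{prop}

\begin{proof}
Let $t$, $\lambda_k$, and $\rho_k$ be as in Definition~\ref{DefTaylor}. Consider
the graph with vertices $0$ and $k',k''$, for $1\leq k\leq n$, and with edges
$(0,k')$, $(k',k'')$, and $(k'',0)$. Any two vertices are linked by at most one
edge. Attach to each edge $e$ two maps $\lambda_e,\rho_e$ on $\{1,\ldots,n\}$.
They are $\lambda_k,\rho_k$ if $e=(k',k'')$, and both are the identity otherwise.

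Let $C$ be the set of new constants that occur in the following rules, where $v$
ranges over the vertices in \eqref{t1}, $e=(v,w)$ ranges over the edges in
\eqref{t2}, and $1\leq j\leq n$:
\begin{gather}
\f a_{v,j}\to\f o_v \label{t1}\\
\f a_{v,j}\to\f c_{e,\lambda_e(j)}\qquad\qquad\f a_{w,j}\to\f c_{e,\rho_e(j)} \label{t2}
\end{gather}
The system $\cR$ has these rules, a rule $d\to d$ for each $d\in C$, and
\begin{equation}\label{t3}
\f f(\vec z\,)\to\f{yes}\IF c\qquad\qquad\f f(\vec z\,)\to\f{no}\IF c
\end{equation}
Here $\vec z$ lists one variable $z_v$ for each vertex. The sequence $c$ consists
of $z_v\downarrow\f o_v$ for each vertex $v$, and $z_v\downarrow z_w$ for each
edge $(v,w)$.

Suppose that $\sigma$ satisfies $c$ in $\cR$. Since $z_v\sigma\downarrow\f o_v$,
the term $z_v\sigma$ is $\f o_v$ or some $\f a_{v,j}$. It is not $\f o_v$,
because $\f o_v$ is not joinable with any of the possible values at a neighbor of
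$v$. So $z_v\sigma=\f a_{v,j_v}$ for some $j_v$. For an edge $e=(v,w)$, a common
reduct of $z_v\sigma$ and $z_w\sigma$ must be one of the constants $\f c_{e,j}$,
and hence $\lambda_e(j_v)=\rho_e(j_w)$. Put $k=j_0$. Then $j_{k'}=j_{k''}=k$ and
$\lambda_k(k)=\rho_k(k)$, a contradiction.

Thus the rules \eqref{t3} yield no step of $\cR$. Both ends of every step contain
a constant of $C$, and no normal form does. So a normal form is convertible only
with itself, and $\cR$ has \UN.

In $\cR\oplus\cS$, put $z_v\sigma=t(\f a_{v,1},\ldots,\f a_{v,n})$. Since $\cS$
is confluent and $t$ is idempotent,
$z_v\sigma\to^*t(\f o_v,\ldots,\f o_v)\to^*\f o_v$. For an edge $e=(v,w)$, the
terms $z_v\sigma$ and $z_w\sigma$ rewrite to
\[
t(\f c_{e,\lambda_e(1)},\ldots,\f c_{e,\lambda_e(n)})
\qquad\text{and}\qquad
t(\f c_{e,\rho_e(1)},\ldots,\f c_{e,\rho_e(n)}).
\]
These are identical, or joinable by \eqref{taylor} and the confluence of $\cS$.
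Hence $\sigma$ satisfies $c$, and $\f f(\vec z\,)\sigma$ rewrites to the normal
forms $\f{yes}$ and $\f{no}$.
\end{proof}

\subsection{Systems without a Taylor term}

In this case $\xi$ takes the place of the common ancestors used in
Proposition~\ref{PropFeasible}.

\begin{prop}\label{PropTaylorGood}
Let $\cS$ be a TRS with \UN{} that has no Taylor term. Let $\cR$ be a
non-collapsing CTRS with \UN, disjoint from $\cS$. Then $\cR\oplus\cS$ has \UN.
\end{prop}

\begin{proof}
Put $\cR_1=\cR$ and $\cR_2=\cS$, and let $\approx_i$ be $\conv_{\cR_i}$. By
Proposition~\ref{PropSeparation} and Remark~\ref{RemLayerwise}, it suffices to
show that the steps of the union preserve values in every joint model $A$. The
$\cF_2$-reduct of $A$ is isomorphic to the term model of $\cS$, so it satisfies
all equations of $\conv_\cS$ under all assignments.

Write $y_v$ for the variable that represents the $2$-alien $v$ in $\tcap_2$.
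Choose distinct variables $z_a$ for $a\in A$, and let $\kappa:\cX\to\cX$ send
$y_v$ to $z_{\val v}$. Call a term $u$ \emph{thin} if $\tcap_2(u)\kappa$ is
convertible in $\cS$ with a variable $z$. In that case $\tcap_2(u)$ is
idempotent, and $\xi(\tcap_2(u))=y_v$ for a maximal $2$-alien subterm $v$ of $u$.
We say that $u$ \emph{selects} $v$. By Theorem~\ref{ThTaylor},
\[
z=\xi(\tcap_2(u)\kappa)=y_v\kappa=z_{\val v}.
\]
Evaluating $\tcap_2(u)\kappa\conv_\cS z$ under $z_a\mapsto a$ gives
$\val u=\val v$. Every $2$-alien is thin and selects itself. Every other thin
term selects a proper subterm.

Define a map $\varphi$ into $\cT(\cF_1,\cX)$ by recursion on terms:
\[
\varphi(u)=
\begin{cases}
f(\varphi(u_1),\ldots,\varphi(u_n)) & \text{if }u=f(u_1,\ldots,u_n)\text{ and }f\in\cF_1,\\
\varphi(v) & \text{if $u$ has its root in $\cF_2$, is thin, and selects $v$},\\
\rep_1(\val u) & \text{otherwise}.
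\end{cases}
\]
Then $\varphi(u)\in\beta_1(\val u)$ for all $u$, and $\varphi(u)=\varphi(v)$
whenever $u$ selects $v$. We prove that $s\to_nt$ implies both $\val s=\val t$
and $\varphi(s)\to^*_\cR\varphi(t)$. We use induction on $n$ and, for fixed $n$,
on the size of $s$.
\begin{enumerate}
\item \emph{The step applies a rule $\ell\to r\IF c$ of $\cR$ at the root}, with
substitution $\sigma$. By the induction hypothesis on $n$, the substitution
$\varphi\circ\sigma$ satisfies $c$ in $\cR$. So $\varphi(s)\to_\cR\varphi(t)$,
which also gives $\val s=\val t$.

\item \emph{The root of $s$ is in $\cF_1$ and the step takes place in an
argument.} Apply the induction hypothesis to that argument.

\item \emph{The root of $s$ is in $\cF_2$ and the step is not within a $2$-alien
subterm.} By \eqref{capsubst}, $\tcap_2(s)\to_\cS\tcap_2(t)$. Hence
$\val s=\val t$, and $s$ is thin iff $t$ is. If both are thin, they select the
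same term. If neither is, both are sent to $\rep_1(\val s)$. In either case,
$\varphi(s)=\varphi(t)$.

\item \emph{The root of $s$ is in $\cF_2$ and the step rewrites one occurrence of
a maximal $2$-alien subterm $v$ to $v'$.} By the induction hypothesis,
$\val v=\val{v'}$ and $\varphi(v)\to^*_\cR\varphi(v')$. So $\val s=\val t$. Since
$\cR$ is non-collapsing, the root of $v'$ is still in $\cF_1$. Let $w$ be
$\tcap_2(s)$ with a new variable $y$ at this occurrence. Then
\[
\tcap_2(s)=w\{y\mapsto y_v\}\qquad\text{and}\qquad\tcap_2(t)=w\{y\mapsto y_{v'}\}.
\]
These terms have the same image under $\kappa$, so $s$ is thin iff $t$ is. If
neither is thin, then $\varphi(s)=\varphi(t)$. If both are, then $w$ is
idempotent. When $\xi(w)=y$, the terms $s$ and $t$ select $v$ and $v'$,
respectively. When $\xi(w)\neq y$, they select the same term. In each case,
$\varphi(s)\to^*_\cR\varphi(t)$.\qedhere
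\end{enumerate}
\end{proof}

\noindent
Propositions~\ref{PropTaylorBad} and~\ref{PropTaylorGood} give the following
dichotomy.

\begin{thm}\label{ThDichotomy}
Let $\cS$ be a confluent TRS. Then $\cR\oplus\cS$ has \UN{} for every
non-collapsing join CTRS $\cR$ with \UN{} that is disjoint from $\cS$ if and only
if $\cS$ has no Taylor term.
\end{thm}

\begin{exa}
The Knuth--Bendix system for groups \cite{KB70} has the Taylor term
$x_1\cdot(x_2^{-1}\cdot x_3)$, so it does not preserve \UN{} of all
non-collapsing join CTRSs. A left-linear confluent TRS, such as combinatory
logic, does. Indeed, by left-linearity, a sequence $t(x,\ldots,x)\to^*x$ lifts to
$t(x_1,\ldots,x_n)\to^*x_k$ for some $k$, and then \eqref{taylor} would make
$x_1$ and $x_2$ convertible.
\end{exa}

\section{Related work}

\subsection{Toyama (1987)}
Toyama proved that confluence is modular for TRSs \cite{Toy87a}. Caps and aliens
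come from this line of work, and our measure $\delta$ is a variant of his rank.
His counterexample to the modularity of termination \cite{Toy87b} uses the rules
$\f g(x,y)\to x$ and $\f g(x,y)\to y$ to supply a common ancestor that the other
component lacks. Example~\ref{ExMain} relies on the same idea. His two rules
cannot be used here, because they make all terms convertible. The system $\cM$
supplies common ancestors only for terms that are already convertible, which is
compatible with confluence.

\subsection{Middeldorp (1989, 1993)}
These papers are the closest to ours. The proof in \cite{Mid89} extends each
component to a confluent TRS, without changing its conversion or its normal forms
on the original terms, and applies Toyama's theorem. In \cite{Mid93} this is
carried over to semi-equational CTRSs. For join CTRSs the method meets an
obstacle, since the new rules can make conditions true.
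Theorem~\ref{ThNotModular} shows that the obstacle cannot be removed. Our
extension works in the opposite direction: it adds common ancestors instead of
common reducts.

Middeldorp also observed that a condition can become satisfiable in a disjoint
union, and showed that weak normalization is not modular for CTRSs \cite{Mid93}.
The weaker property that no term \emph{rewrites} to two normal forms is not
modular even for TRSs \cite{Mid89}, although it is for left-linear TRSs
\cite{Mar96}. Those results do not decide Problem~11, whose hypothesis is full
\UN.

\subsection{Pigozzi (1974). Nelson and Oppen (1979)}
The union of consistent equational theories over disjoint signatures is
consistent \cite{Pig74}, and infinite models of disjoint theories can be glued
together \cite{NO79,TH96}. Proposition~\ref{PropSeparation} is an instance of
this gluing. For equations, the glued algebra is a model of the union
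immediately. For join conditions, Example~\ref{ExNormal} shows that no nontrivial
algebra need validate the steps of the union. Propositions~\ref{PropInterface}
and~\ref{PropFeasible} supply the missing argument.

\subsection{Lucas (2024, 2026)}
Variable peaks of conditional rules need not be joinable \cite{DOS87}. Lucas
represents them by conditional variable pairs such as \eqref{cvp} \cite{Luc24},
and in \cite{Luc26} he places unsolved unification problems in the conditional
parts of critical pairs. Interface pairs do something similar for the steps of
another component. We use no theorem of \cite{Luc26},
which does not treat disjoint unions.

\section{Conclusion and future work}

We have answered Problem~11 of the RTA list in the negative, and we have shown
that the Mal'cev system accounts for the whole failure: systems whose normal
forms it leaves inconvertible can be combined freely. Table~\ref{TabSummary}
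summarizes the situation.

\begin{table}[ht]
\caption{Preservation of \UN{} by disjoint unions}\label{TabSummary}
\centering
\medskip
\begin{tabular}{@{}lll@{}}
\toprule
Components (both with \UN) & Preserved & Reference\\
\midrule
TRSs & yes & \cite{Mid89}\\
Semi-equational CTRSs & yes & \cite{Mid93}\\
Join CTRSs & no & Theorem~\ref{ThNotModular}\\
Normal or oriented CTRSs & no & Example~\ref{ExNormal}\\
Both robust, or both non-collapsing & yes & Theorem~\ref{ThPreservation}\\
Non-collapsing CTRS, TRS without Taylor term & yes & Proposition~\ref{PropTaylorGood}\\
\bottomrule
\end{tabular}
\end{table}

\medskip\noindent
\textbf{Future work.} Our positive results leave three questions open.
\begin{enumerate}
\item Theorem~\ref{ThDichotomy} concerns non-collapsing systems $\cR$. We do not
know whether it holds without this restriction.
\item With extra variables in conditions, robustness is still modular. However,
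adding $\cM$ can then make a normal form reducible, so our proof of necessity in
Theorem~\ref{ThCharacterization} does not apply.
\item Extra variables in right-hand sides, which we have excluded, can increase
$\delta$. A universal test for such rules may need a system stronger than $\cM$.
\end{enumerate}

\begin{thebibliography}{BBKO21}

\bibitem[BBKO21]{BBKO21}
L.~Barto, J.~Bul\'in, A.~Krokhin, and J.~Opr\v{s}al.
Algebraic approach to promise constraint satisfaction.
\emph{Journal of the ACM}, 68(4), 2021.

\bibitem[DJK91]{DJK91}
N.~Dershowitz, J.-P. Jouannaud, and J.~W. Klop.
Open problems in rewriting.
In \emph{RTA 1991}, LNCS 488, pages 445--456. Springer, 1991.

\bibitem[DOS87]{DOS87}
N.~Dershowitz, M.~Okada, and G.~Sivakumar.
Confluence of conditional rewrite systems.
In \emph{CTRS 1987}, LNCS 308, pages 31--44. Springer.

\bibitem[KB70]{KB70}
D.~E. Knuth and P.~B. Bendix.
Simple word problems in universal algebras.
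In \emph{Computational Problems in Abstract Algebra}, pages 263--297. Pergamon, 1970.

\bibitem[Luc24]{Luc24}
S.~Lucas.
Local confluence of conditional and generalized term rewriting systems.
\emph{Journal of Logical and Algebraic Methods in Programming}, 136, 2024.

\bibitem[Luc26]{Luc26}
S.~Lucas.
Confluence of conditional rewriting modulo.
\emph{Logical Methods in Computer Science}, 22(3:11), 2026.

\bibitem[Mal54]{Mal54}
A.~I. Mal'cev.
On the general theory of algebraic systems (in Russian).
\emph{Matematicheskii Sbornik}, 35(77):3--20, 1954.

\bibitem[Mar96]{Mar96}
M.~Marchiori.
On the modularity of normal forms in rewriting.
\emph{Journal of Symbolic Computation}, 22(2):143--154, 1996.

\bibitem[Mid89]{Mid89}
A.~Middeldorp.
Modular aspects of properties of term rewriting systems related to normal forms.
In \emph{RTA 1989}, LNCS 355, pages 263--277. Springer, 1989.

\bibitem[Mid93]{Mid93}
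A.~Middeldorp.
Modular properties of conditional term rewriting systems.
\emph{Information and Computation}, 104(1):110--158, 1993.

\bibitem[NO79]{NO79}
G.~Nelson and D.~C. Oppen.
Simplification by cooperating decision procedures.
\emph{ACM Transactions on Programming Languages and Systems}, 1(2):245--257, 1979.

\bibitem[Ohl02]{Ohl02}
E.~Ohlebusch.
\emph{Advanced Topics in Term Rewriting}. Springer, 2002.

\bibitem[Pig74]{Pig74}
D.~Pigozzi.
The join of equational theories.
\emph{Colloquium Mathematicum}, 30:15--25, 1974.

\bibitem[Tay77]{Tay77}
W.~Taylor.
Varieties obeying homotopy laws.
\emph{Canadian Journal of Mathematics}, 29(3):498--527, 1977.

\bibitem[TH96]{TH96}
C.~Tinelli and M.~Harandi.
A new correctness proof of the Nelson--Oppen combination procedure.
In \emph{FroCoS 1996}, pages 103--119. Kluwer, 1996.

\bibitem[Toy87a]{Toy87a}
Y.~Toyama.
On the Church--Rosser property for the direct sum of term rewriting systems.
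\emph{Journal of the ACM}, 34(1):128--143, 1987.

\bibitem[Toy87b]{Toy87b}
Y.~Toyama.
Counterexamples to termination for the direct sum of term rewriting systems.
\emph{Information Processing Letters}, 25(3):141--143, 1987.

\end{thebibliography}
\end{document}
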